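\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[margin=2cm]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\id}{\mathrm{id}}
\title{Optimal testing for independence of point processes on convex shapes without symmetry, intensity estimation or mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Independence of two point processes on a piecewise smooth convex surface is shown to be testable from one realisation, without fitting a model or estimating an intensity. The test uses random rotations that move points by only a few interpoint distances. It is asymptotically exact when one component is intensity-reweighted isotropic, Neyman--Scott, log-Gaussian Cox, determinantal, or pairwise Gibbs at any activity, with an unknown trend, while the other component is completely arbitrary. The Gibbs case rests on a quantitative Mermin--Wagner theorem for curved surfaces. The test is consistent against local dependence of every order and attains the detection boundary: with $n$ points, dependence of size $\varepsilon$ is detectable if and only if $\varepsilon\sqrt n\to\infty$. Under a weak condition on the second component, a version using the whole surface is also asymptotically exact. For short-range processes it has the same local power as the Monte Carlo test that knows the true marginal law.
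\end{abstract}

\section{Introduction}

The first question asked of a bivariate point pattern is usually whether its components are independent. Summary statistics that respond to dependence are plentiful. The difficulty is to calibrate them, since their null distribution involves both marginal laws, and these are unknown and observed once. For stationary patterns, \cite{LS} proposed shifting one component at random on a torus. \cite{Mrk} showed that the wrapping can make this test liberal and studied corrections, and \cite{Wi} give asymptotic theory for random shifts in spatial regression. For stationary time series, shift tests with finite-sample guarantees are given by \cite{Harris} and \cite{YZ}.

Patterns on cell membranes or other curved surfaces are rarely homogeneous, and the surface itself usually has no continuous symmetry. \cite{WCA}, building on \cite{CvL}, map both patterns to the sphere and rotate one of them together with its intensity function. Their justification (Proposition 7 of that paper) takes the intensity $\rho$ as known and assumes that the measure with mass $1/\rho(x)$ at each event $x$ is isotropic. The atoms of this measure are the events themselves, so the assumption forces the mapped process to be isotropic. The authors also point out that even intensity-reweighted isotropy may fail after mapping. The setting that motivated their work is therefore supported only by simulation.

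Other approaches to nonstationary patterns need extra information. \cite{Albert} use independent replicates. Jitter methods for spike trains test a hypothesis about the conditional law of events within short windows \citep{Amar}. The characteristic function tests of \cite{ZZ} are calibrated through normality or symmetry assumptions on an expansion of the statistic, and use fitted marginal distributions. We know of no test proved valid for a single pattern on a general surface when the trend and the interaction within each component are both unspecified.

In this paper we construct such a test and determine the limit of what any test can detect. The idea is that a test does not need a true symmetry. A displacement of a few interpoint distances already destroys short-range dependence between the components, and in two dimensions it barely changes the law of any of the standard models (Theorem \ref{thm:defect}). This remains true without mixing, and for Gibbs processes it holds even at a phase transition. The resulting test is asymptotically exact and consistent (Theorem \ref{thm:test}), and its detection rate cannot be improved (Theorem \ref{thm:boundary}). A version that uses the whole surface loses no local power through ignorance of the marginals (Theorem \ref{thm:whole}).

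\section{Preliminaries}

\subsection{Geometry}

Let $\D$ be the boundary of a convex body in $\mathbb{R}^3$ and let $f:\D\to\mathbb{S}^2$ be a homeomorphism, such as radial projection. Let $\D^\circ\subset\D$ be an open set on which $\D$ is smooth and $f$ is a smooth local diffeomorphism. For ellipsoids we may take $\D^\circ=\D$, and for capsules and polyhedra we may take $\D^\circ$ of full area. Fix a compact set $W\subset\D^\circ$ with nonempty interior and a compact neighbourhood $W^+\subset\D^\circ$ of $W$.

Large samples are described by the dilated surface $\D_R=R\D$ with $R\to\infty$. Intensities and interaction ranges stay of order one, so the number of points $n$ is of order $R^2$. Equivalently, the surface is fixed and the patterns become fine. We write $\lambda$ for area on $\D_R$, abbreviate $\lambda(dx)$ to $dx$, and let $d$ be either the geodesic or the chordal distance. For Euclidean balls, convexity gives $\lambda\{\D_R\cap B(x,r)\}\le4\pi r^2$.

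The number $L\ge1$ will bound the parameters of a model. It is never used by a test. Positive constants $c,C,R_0,h_0$ may depend on $L$ and on the fixed geometric objects, and all bounds are asserted for $R\ge R_0$.

\subsection{Point processes on $\D_R$}

A \emph{trend} is a function $b(x)=b_0(x/R)$, where $b_0:\mathbb{R}^3\to[0,L]$ is $L$-Lipschitz. This is the rescaling used for locally stationary time series by \cite{Dahl}. A \emph{filter} is a function $k\in C^1(\mathbb{R}^3\setminus\{0\})$ such that $|k(w)|+|w||\nabla k(w)|\le m(|w|)$ for a nonincreasing $m$ with $\int m(|w|)^2dw\le L$. Its covariance is $c_k(x-y)=\int k(x-w)k(y-w)\,dw$. We consider five families, all of whose ingredients may vary with $R$.

\begin{enumerate}
\item[(a)] \emph{Intensity-reweighted moment isotropic processes.} The intensity of $X$ is a trend, $\E e^{t|X|}<\infty$ for some $t>0$, and the product densities of $f(X/R)$ are such that $\rho^{(j)}(y_1,\dots,y_j)/\prod_i\rho(y_i)$ is rotation invariant for every $j$.

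\item[(b)] \emph{Neyman--Scott processes.} Parents form a Poisson process whose intensity is a trend. A parent at $x$ has Poisson offspring with intensity $b(y)k\{d(x,y)\}$, where $b$ is a trend, $k$ is nonincreasing and $0\le k(r)\le Le^{-r/L}$.

\item[(c)] \emph{Log-Gaussian Cox processes.} The random intensity is $b(x)e^{U(x)}$, where $b$ is a trend and $U$ is a centred Gaussian field with covariance $c_k$ for a filter $k$.

\item[(d)] \emph{Determinantal processes} with kernel $b(x)c_k(x-y)b(y)$, where $b$ is a trend, $k$ is a filter, and the kernel has operator norm at most one on $L^2(\lambda)$.

\item[(e)] \emph{Pairwise Gibbs processes.} $X$ consists of the points of some or all types of a process with at most $L$ types $m_i$ and density proportional to
\[
\prod_i e^{\beta_{m_i}(x_i/R)}\prod_{i<j}\gamma_{m_im_j}\{d(x_i,x_j)\}\exp[-\psi_{m_im_j}\{d(x_i,x_j)^2\}].
\]
The functions $\beta$ and $\psi$ have $C^2$ norm at most $L$, and each $\psi$ is nonnegative and vanishes on $[L^2,\infty)$. Each $\gamma$ is a step function with values in $[0,1]$, equal to one beyond $L$, with at most $L$ jumps, all in $[1/L,L]$.
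\end{enumerate}

Family (a) is the model of \cite{WCA}, with a Lipschitz intensity and a condition ensuring that moments determine the law. Family (b) contains the Thomas and Mat\'ern cluster processes. Family (c) contains Poisson processes ($k=0$), the exponential covariance used in the simulations of \cite{WCA} ($k(w)\propto e^{-|w|/r}/|w|$), and long-range dependent fields. Family (e) contains the Strauss, hard-core and Widom--Rowlinson processes at every activity. The last of these has a phase transition \citep{Ruelle}.

\begin{definition}
$\cP(L)$ is the class of finite mixtures of superpositions of at most $L$ independent processes from (a)--(e). The subclasses built from (a)--(d) and from (b)--(e) are $\cP_{\rm ad}(L)$ and $\cP_{\rm be}(L)$. The null hypothesis $H(L)$ consists of all $X=(X_1,X_2)$ such that $X_1\in\cP(L)$ and $X_2$ is any finite point process independent of $X_1$.
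\end{definition}

\subsection{Local summary statistics}

For a finite configuration $\xi$ in $\mathbb{R}^3$ write $\xi(\phi)=\sum_{y\in\xi}\phi(y)$, and let $\xi-x$ be its translate. We compare configurations near the origin by the metric
\[
\delta(\xi,\xi')=\sup\{|\xi(\phi)-\xi'(\phi)|:\ \phi\in C^1,\ |\phi(y)|\le e^{-|y|},\ |\nabla\phi(y)|\le e^{-|y|}\}.
\]
A \emph{local summary} is a map $F$ from configurations to the unit ball of a Euclidean space with $\|F(\xi)-F(\xi')\|\le\delta(\xi,\xi')$. Thus $F(X-x)$ describes the pattern around $x$. Truncated smooth counts, suitably scaled, are examples.

To capture dependence of all orders, fix nonnegative $C^1$ functions $\phi_k$ supported in $B(0,k)$, with $\phi_1(0)>0$. We choose them so that every nonnegative continuous function of compact support is a uniform limit of $\phi_k$'s supported in a common ball. For sufficiently small fixed weights $0<w_k\le2^{-k}$, the \emph{Laplace summary}
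\begin{equation}\label{eq:laplace}
F(\xi)=\big(w_ke^{-\xi(\phi_k)}\big)_{k\le k_0}
\end{equation}
is a local summary for every $k_0$. Dependence near $x$ is measured by
\[
\vartheta_{kl}(x)=\cov\big\{e^{-(X_1-x)(\phi_k)},e^{-(X_2-x)(\phi_l)}\big\}.
\]
Since the joint Laplace functional determines the law, $X_1$ and $X_2$ are independent if and only if $\vartheta_{kl}(x)=0$ for all $k,l$.

\section{Approximate invariance on convex shapes}

\subsection{Small rotations}

For $\omega\in\mathbb{R}^3$, let $O_\omega$ be the rotation through the angle $|\omega|$ about $\omega$. The map
\[
\sigma(x)=Rf^{-1}\{O_\omega f(x/R)\},\qquad x\in\D_R,
\]
is a \emph{move of length $\ell$} if $|\omega|\le\ell/R$. It is a \emph{random move} if $\omega$ is uniform on that ball. We always take $1\le\ell\le\log R$. A move displaces points of $RW^+$ by at most $C\ell$ and is in general not an isometry. Its inverse is a move of length $\ell$, and a composition of two is a move of length $2\ell$.

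Fix an interior point $z$ of $W$. The region $A$ used by a test is either the \emph{patch} $\D_R\cap B(Rz,hR)$, where $R^{-1/4}\le h\le h_0$, or the whole of $RW$. We put $a=\lambda(A)$ and let $A^+$ be the set of points of $\D_R$ within distance $\sqrt R$ of $A$.

\begin{definition}
The invariance defect of a point process $X$ on $A$ is
\[
\Delta(X)=\sup_\sigma\ \inf_{(X,X')}\ \E\min\Big\{1,\ a^{-1/2}\int_{A^+}\delta(X-\sigma x,X'-x)\,dx\Big\},
\]
where $\sigma$ ranges over moves of length $2\ell$ and $(X,X')$ over couplings of two copies of $X$.
\end{definition}

The defect compares the changes needed to undo a move with $\sqrt a$, the size of ordinary sampling fluctuations on $A$.

\subsection{Invariance of the standard models}

\begin{theorem}\label{thm:defect}
(i) Let $X\in\cP_{\rm ad}(L)$ and let $A$ be a patch or $RW$. For every move $\sigma$ of length $2\ell$ there is a coupling of two copies of $X$ with
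\[
\E\int_{A^+}\delta(X-\sigma x,X'-x)\,dx\le C\ell a/R.
\]
In particular, $\Delta(X)\le C\ell h$ on a patch.

(ii) Let $X\in\cP(L)$. On a patch, $\Delta(X)\le C\ell/\sqrt{\log(1/h)}$.
\end{theorem}

Proof: See Appendices \ref{app:ad} and \ref{app:gibbs}.

Both parts depend on the dimension being two. In (i), a move alters a proportion $\ell/R$ of the $R^2$ points, which is comparable with the square root of their number. In (ii), the move is switched off gradually outside the patch, at a cost governed by the capacity of an annulus. This is the mechanism of \cite{MW}, applied to planar particle systems by \cite{FP} and to discontinuous interactions by \cite{R07,R16}. We borrow from these works the comparison of two opposite displacements, and Richthammer's idea of moving together those points that are close to a discontinuity. The new obstacle is that a curved surface has no rigid motions with which to move them.

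\section{Testing for independence on convex shapes}

\subsection{The test}\label{sec:test}

Choose a local summary $F$, an integer $M\ge2$, a level $\alpha\in\{1,\dots,M\}/(M+1)$ and a number $s\in(0,1]$. Let $G(x)$ be any measurable vector-valued field computed from $X_2$, with $\|G(x)\|\le1$. For a move $\tau$ define
\[
T(\tau)=a^{-1/2}\int_AF(X_1-\tau x)\otimes G(x)\,dx.
\]
Draw independent random moves $\sigma_0,\dots,\sigma_M$ of length $\ell$ and independent uniform variables $U_0,\dots,U_M$ on $[0,1]$. Put $\tau_j=\sigma_0^{-1}\sigma_j$ and $T_j=T(\tau_j)$, so that $T_0$ is the statistic of the unmoved data. With $\bar T$ the mean of $T_0,\dots,T_M$, set
\[
S_j=\|T_j-\bar T\|+sU_j,\qquad p=\frac{\#\{0\le j\le M:S_j\ge S_0\}}{M+1},
\]
and reject independence when $p\le\alpha$.

The step back by $\sigma_0^{-1}$ is the device of \cite{BC}, needed here because small rotations do not form a group. The statistic is a spatial relative of that of \cite{Gretton}. For randomisation tests under approximate symmetry in another setting, see \cite{CRS}.

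\begin{proposition}\label{prop:level}
For any independent finite point processes $X_1$ and $X_2$,
\[
|P(p\le\alpha)-\alpha|\le4(M+1)\Delta(X_1)/s.
\]
\end{proposition}

Proof: See Appendix \ref{app:level}.

\subsection{Level and power}

A process is \emph{$L$-dependent} if its restrictions to sets more than $L$ apart are independent. Let $\mathcal{A}(\varepsilon,L)$ be the class of $L$-dependent $X=(X_1,X_2)$ with $X_1\in\cP(L)$ such that, for some $k,l\le L$, either $\vartheta_{kl}\ge\varepsilon$ throughout $RW$ or $\vartheta_{kl}\le-\varepsilon$ throughout $RW$. An example is a pair of Mat\'ern cluster processes that share a proportion of order $\varepsilon$ of their parents.

We also consider fixed alternatives under a weaker condition. Take two sets at distance at least $t$, each a union of two balls of radius $r$. We call $X$ \emph{mixing} if, for each $r$, the strong mixing coefficient between its restrictions to these sets tends to zero as $t\to\infty$, uniformly in $R$ and in the sets.

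\begin{theorem}\label{thm:test}
Fix $M,\alpha,s$. Let $A$ be a patch with $h\to0$, and let $\ell\to\infty$ with $\ell^2=o\{\log(1/h)\}$. Let $F$ be the summary (\ref{eq:laplace}) with $k_0=\lfloor\sqrt\ell\rfloor$, and let $G(x)=F(X_2-x)$. The following hold for every $L$ as $R\to\infty$.
\begin{enumerate}
\item[(i)] $\sup_{H(L)}|P(p\le\alpha)-\alpha|\to0$.
\item[(ii)] Let $X$ be mixing with $X_1\in\cP(L)$. Suppose that $X-x_R$ converges in law, in the vague topology, to a bivariate process $X^z$ whenever $x_R\in\D_R$ and $x_R/R\to z$. If the components of $X^z$ are not independent, then $P(p\le\alpha)\to1$.
\item[(iii)] If $hR\varepsilon_R\to\infty$, then $\inf_{\mathcal{A}(\varepsilon_R,L)}P(p\le\alpha)\to1$.
\end{enumerate}
\end{theorem}

Proof: See Appendix \ref{app:test}.

The same test serves all five families, and the user need not know which of them applies. Mixing is used only for power. Part (ii) includes dependence that is invisible to the cross $K$-function.

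Unlike a full rotation, a move does not require the whole surface to be observed. Deleting all points further than $2\sqrt R$ from $A$ changes the bounds of Theorem \ref{thm:defect} by an amount exponentially small in $\sqrt R$. Several centres $z$ can be examined with a Bonferroni correction.

\subsection{The detection boundary}

Call a sequence of tests \emph{valid} if $\limsup_R\sup_{H(L)}P(\text{reject})\le\alpha$ for every $L$.

\begin{theorem}\label{thm:boundary}
Let $0<\varepsilon_R\le1$. If $R\varepsilon_R\to\infty$, there is a valid sequence of tests whose minimum power over $\mathcal{A}(\varepsilon_R,L)$ tends to one for every $L$. Otherwise there is an $L$ for which every valid sequence of tests satisfies
\[
\liminf_{R\to\infty}\ \inf_{\mathcal{A}(\varepsilon_R,L)}P(\text{reject})\le\alpha.
\]
\end{theorem}

Proof: See Appendix \ref{app:boundary}.

Since $n$ is of order $R^2$, the boundary is the parametric rate $n^{-1/2}$. The patch in Theorem \ref{thm:test} covers a vanishing share of the surface, but that share may vanish as slowly as we please. Theorem \ref{thm:boundary} shows that a loss of this kind is unavoidable when $X_2$ is arbitrary.

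\section{Testing for independence on the whole surface}

The loss disappears under a weak condition on $X_2$. Take $A=RW$, which is all of $\D_R$ for a smooth shape with $W=\D$. Centre the second summary locally by setting
\begin{equation}\label{eq:G}
G(x)=\tfrac12\{F(X_2-x)-\E_\sigma F(X_2-\sigma x)\},
\end{equation}
where $\E_\sigma$ averages over a random move of length $\ell$ with the data held fixed. Put
\[
\kappa=\sup\{|\E\langle G(x),G(y)\rangle|:\ x,y\in A,\ |x-y|\ge R^{1/4}\}.
\]
Our benchmark is the \emph{oracle} test. Its $p$-value $p^{\rm or}$ is computed as in Section \ref{sec:test}, but with $T_1,\dots,T_M$ obtained by evaluating $T(\id)$ on $M$ independent draws from the true null law of $X_1$. It has level exactly $\alpha$.

\begin{theorem}\label{thm:whole}
Let $X_1\in\cP_{\rm ad}(L)$ be independent of $X_2$, let $A=RW$, and let $G$ be given by (\ref{eq:G}).
\begin{enumerate}
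\item[(i)] $|P(p\le\alpha)-\alpha|\le CMs^{-1}(\ell\sqrt\kappa+\sqrt\ell\,R^{-1/4})$.
\item[(ii)] If $X_2\in\cP_{\rm be}(L)$, then $\kappa\le C\ell/\sqrt{\log R}$. For fixed $M,s$ and $\ell^6=o(\log R)$, the test is therefore asymptotically exact, uniformly over these pairs.
\item[(iii)] In the setting of (ii), let $\ell\to\infty$, let both components be $L$-dependent, and let $F$ be fixed and depend only on the points in $B(0,L)$. Under any sequence of alternatives contiguous to this null sequence,
\[
P(p\le\alpha\mid X)-P(p^{\rm or}\le\alpha\mid X)\to0
\]
in probability. In particular, the difference between the powers of the two tests tends to zero.
\end{enumerate}
\end{theorem}

Proof: See Appendix \ref{app:whole}.

\section{Discussion}

The rotation test on a convex shape can be justified without any symmetry of the mapped process, provided that the rotations are small. The map to the sphere then only supplies smooth displacements, and neither its Jacobian nor the intensity enters the test.

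The results have limits. They concern patterns with many points whose interactions are short relative to the surface, and they use only its smooth part. The error bound for Gibbs processes decays logarithmically, as it covers all activities, whereas the bound for the other families is linear in $h$. We have not studied the choice of $h$, $\ell$ and $s$ at moderate sample sizes. Finally, Theorem \ref{thm:whole} does not cover two Gibbs components, and covers two components from family (a) only when $\kappa$ is small. Theorem \ref{thm:test} covers both cases.

\appendix

\section{Proof of Theorem \ref{thm:defect}(i)}\label{app:ad}

For $1/R\le\eta\le1/4$, an \emph{$\eta$-deformation} is a $C^1$ diffeomorphism $\Phi$ of $\mathbb{R}^3$ that preserves $\D_R$, is the identity near $R(\D\setminus\D^\circ)$, and satisfies $\|D\Phi-I\|\le\eta$ and $|\Phi x-x|\le\eta R$. It multiplies $d$ by a factor in $[1-\eta,1+\eta]$. Its surface Jacobian $J_2$ and volume Jacobian $J_3$ are $1+O(\eta)$, and it changes a trend by $O(\eta)$.

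Every move of length $2\ell$ agrees on $RW^+$ with an $\eta$-deformation with $\eta=C\ell/R$, which we call its \emph{extension}. To construct it, take the tangent field $(Df_x)^{-1}\{\omega\times f(x)\}$ on $\D^\circ$, cut it off outside a neighbourhood of $W^+$, and extend it smoothly to $\mathbb{R}^3$, linearly in $\omega$. The extension is the time-one flow, dilated by $R$.

In particular, $\sigma x=x+RB_x\omega+O(\ell^2/R)$ on $RW^+$, where $B_x$ has rank two and its nonzero singular values are bounded below. Hence a random move satisfies
\begin{equation}\label{eq:spread}
P(|\sigma x-y|\le t)\le C(1+t)^2/\ell^2,\qquad x\in RW^+,\ y\in\mathbb{R}^3.
\end{equation}

All the models have intensity at most $C$, and $\int_{\D_R}e^{-|y-x|/2}dy\le C$. Since $|\Phi y-\Phi x-(y-x)|\le\eta|y-x|$, each $\phi$ in the definition of $\delta$ obeys $|\phi(\Phi y-\Phi x)-\phi(y-x)|\le C\eta e^{-|y-x|/2}$. Therefore
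\begin{equation}\label{eq:pull}
\E\,\delta(X-\Phi x,\Phi^{-1}X-x)\le C\eta.
\end{equation}
It follows that for any coupling of two copies $X,X'$ and any Borel set $B\subset\D_R$,
\begin{equation}\label{eq:edit}
\E\,\delta(X-\Phi x,X'-x)\le C\eta+Ce^{-\operatorname{dist}(x,\D_R\setminus B)/2}+\E\sum_{y\in(\Phi^{-1}X\triangle X')\cap B}e^{-|y-x|}.
\end{equation}

\begin{lemma}\label{lem:edit}
Let $B\subset\D_R$ be a Borel set within distance $2\sqrt R$ of $RW$. Let $X$ belong to (b), (c) or (d) and let $\Phi$ be an $\eta$-deformation, or let $X$ belong to (a) and let $\Phi$ be the extension of a move, with $\eta=C\ell/R$. Then two copies of $X$ can be coupled so that
\[
\E|(\Phi^{-1}X\triangle X')\cap B|\le C\eta\lambda(B).
\]
\end{lemma}

\begin{proof}
Couplings can be composed, and extended from $B$ to $\D_R$, using conditional distributions. We also use that Poisson processes with intensities $\rho,\rho'$ can be coupled so that their symmetric difference has intensity $|\rho-\rho'|$.

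(a) Let $Y=f(X/R)$ have intensity $\rho^*$. The process $O_\omega^{-1}Y$ has intensity $\rho^*\circ O_\omega$ and the same normalised product densities as $Y$. Thin each process independently to the intensity $\min(\rho^*,\rho^*\circ O_\omega)$. The thinned processes have equal product densities and a finite exponential moment, so they have the same law and can be coupled to coincide. The discarded points have total intensity $|\rho^*-\rho^*\circ O_\omega|$. On $f(B/R)$ this is at most $CR^2|\omega|$, because $\rho^*/R^2$ is a Lipschitz function divided by the smooth Jacobian of $f$. As $f(B/R)$ has area at most $C\lambda(B)/R^2$, the bound follows.

(b) The process $\Phi^{-1}X$ is a Neyman--Scott process. Its parent intensity differs from that of $X$ by $O(\eta)$, and its offspring intensity is $b(\Phi y)k\{d(\Phi x,\Phi y)\}J_2(y)$. Couple the parents, and then the offspring of each shared parent. The intensity of unmatched offspring at $y\in B$ is at most
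\[
C\eta+C\int_{\D_R}\big[k\{(1-\eta)d(x,y)\}-k\{(1+\eta)d(x,y)\}\big]dx.
\]
Write $k(r)=\nu((r,\infty))$ at continuity points of $k$. The last integral equals
\[
\int\lambda\{x:t/(1+\eta)\le d(x,y)<t/(1-\eta)\}\,\nu(dt).
\]
For $t\le\sqrt R$ the annulus lies in a smooth, almost flat chart and has area at most $C\eta t^2$. Also $\int t^2\nu(dt)\le C$. Larger $t$ contribute $o(1/R)$ by the exponential bound on $k$.

(c) Write $U(x)=\int k(x-w)Z(dw)$ for a white noise $Z$ on $\mathbb{R}^3$. Changing variables gives $U(\Phi x)=\int\tilde k(x,w)Z'(dw)$, where $Z'$ is again a white noise and $\tilde k(x,w)=k(\Phi x-\Phi w)J_3(w)^{1/2}$. By the mean value theorem, $|\tilde k(x,w)-k(x-w)|\le C\eta\,m(|x-w|/2)$, so
\begin{equation}\label{eq:filter}
\int|\tilde k(x,w)-k(x-w)|^2dw\le C\eta^2.
\end{equation}
Put $U'(x)=\int k(x-w)Z'(dw)$. Then (\ref{eq:filter}) and the Cauchy--Schwarz inequality give
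\[
\E\big|b(\Phi x)J_2(x)e^{U(\Phi x)}-b(x)e^{U'(x)}\big|\le C\eta.
\]
Now couple the two Poisson processes conditionally on the noise.

(d) On $B$, the kernel of $X$ is $K=QQ^*$ with $Q(x,w)=b(x)k(x-w)$. That of $\Phi^{-1}X$ is $\tilde K=\tilde Q\tilde Q^*$ with $\tilde Q(x,w)=J_2(x)^{1/2}b(\Phi x)\tilde k(x,w)$. By (\ref{eq:filter}), the trace and Hilbert--Schmidt norms satisfy
\[
\|K-\tilde K\|_1\le\|Q-\tilde Q\|_2(\|Q\|_2+\|\tilde Q\|_2)\le C\eta\lambda(B).
\]
We use the following domination theorem \citep{Goldman,Lyons}: if $0\preceq K'\preceq K''\preceq I$ are trace class, their determinantal processes can be coupled so that the first is contained in the second. The expected size of the difference is then $\operatorname{tr}(K''-K')$.

First thin both processes with retention probability $1-\eta$, which removes at most $C\eta\lambda(B)$ points on average. Join $(1-\eta)K$ to $(1-\eta)\tilde K$ by $N>1/\eta$ equal steps $K_{i+1}-K_i=E=E_+-E_-$, where $E_\pm$ are the positive and negative parts. The operator $K_i+E_+\preceq I$ dominates both $K_i$ and $K_{i+1}$. Each step thus changes at most $\|E\|_1$ points on average, and all steps together change at most $\|K-\tilde K\|_1$.
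\end{proof}

To prove Theorem \ref{thm:defect}(i), let $B$ be the set of points within $2\sqrt R$ of $A$, so that $\lambda(B)\le Ca$. Apply Lemma \ref{lem:edit} and integrate (\ref{eq:edit}) over $A^+$. The bound passes to superpositions because $\delta$ is subadditive, and to mixtures by using the same mixture component in both copies. On a patch, $\sqrt a\le ChR$. \qed

\section{Proof of Theorem \ref{thm:defect}(ii)}\label{app:gibbs}

\begin{lemma}\label{lem:gibbs}
Let $X$ belong to (e), let $x_0\in RW$, and let $\sigma$ be a move of length $2\ell$. Suppose that $R^{1/8}\le r_1<r_2\le cR$ and $\Lambda=\log(r_2/r_1)\ge1$. There are a coupling of two copies $X,X'$ and an event $\mathcal{E}$ with
\[
P(\mathcal{E}^c)\le C\ell(\Lambda^{-1/2}+r_2/R)
\]
such that $X$ and $X'$ agree outside $B(x_0,4r_2)$ on $\mathcal{E}$, and
\[
\E\{1_{\mathcal{E}}\,\delta(X-\sigma u,X'-u)\}\le C\ell\Big(\frac1{\Lambda r_1}+\frac1R\Big),\qquad u\in\D_R\cap B(x_0,r_1/2).
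\]
\end{lemma}

\begin{proof}
\emph{Step 1: coordinates.} Near $x_0$, write the surface as a graph $(x,g(x))$ over its tangent plane, and identify points with their planar coordinates. On $\Omega=\{|x|<3r_2\}$ we have $|\nabla g|\le Cr_2/R$, $|\nabla^2g|\le C/R$ and $|\nabla^3g|\le C/R^2$. For $|y|\le L+2$,
\begin{equation}\label{eq:Q}
d(x,x+y)^2=Q(x,y)+O(R^{-2}),\qquad Q(x,y)=|y|^2+\{g(x+y)-g(x)\}^2,
\end{equation}
since geodesics have curvature $O(1/R)$. The first and second derivatives of $Q$ are $O(R^{-j})$, where $j$ is the number of differentiations in $x$.

In this chart $\sigma x=x+w(x)$, with $|w|\le C\ell$ and $|\nabla w|\le C\ell/R$. Let $\chi(x)$ be $\log(r_2/|x|)/\Lambda$ truncated to $[0,1]$, and put
\[
v=\chi w,\qquad e(x)=\frac{\ell}{\Lambda\max(|x|,r_1)}+\frac\ell R.
\]
Then $v=w$ for $|x|\le r_1$ and $v=0$ for $|x|\ge r_2$. Moreover
\begin{equation}\label{eq:e}
|\nabla v|+|v|/R\le Ce,\qquad\sup e\le2R^{-1/8}\log R,\qquad\int_\Omega e^2\le C\ell^2(\Lambda^{-1}+r_2^2/R^2).
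\end{equation}
The function $e$ varies by a bounded factor over distances $O(\log^2R)$.

\emph{Step 2: clusters.} Let $\mathcal{J}$ consist of $1$ and all jump locations of the functions $\gamma$. Let $\xi=(x_1,\dots,x_N)$ list the points of all types in $\Omega$, and put $t_{ij}=\operatorname{dist}(|x_i-x_j|,\mathcal{J})$. The \emph{$t$-graph} joins $i$ and $j$ when $t_{ij}\le t$. For a constant $\epsilon\le1/(10L)$, let $N_i$ be the size of the component of $i$ in the $3\epsilon$-graph. Let $n_i$ count the points within distance $L+2$ of $x_i$, including $x_i$, and write $e_i=e(x_i)$.

The conditional intensity is at most $C$, so the process is stochastically dominated by a Poisson process of intensity $C$ \citep{GK}. The possible neighbours of a point in the $3\epsilon$-graph fill an area $O(\epsilon)$. Fix $\epsilon$ so small that the Poisson process has at most $1/2$ expected points there. Comparison with a subcritical branching process shows that components have exponential tails, also after two points are added. Since $N_i$ and $n_i$ increase with the configuration, domination and the Mecke formula give
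\begin{equation}\label{eq:mom}
\E\sum_i\varphi(x_i)N_i^6n_i\le C\int_\Omega\varphi\qquad(\varphi\ge0).
\end{equation}
They also show that $\cG=\{\max_iN_i\le\log^2R\}$ has probability at least $1-1/R$. For each $N$, the set $\cG$ is open in $\Omega^N$. We now choose $c$ so small that $d(x,y)$ and $|x-y|$ differ by at most $\epsilon/4$ for $x,y\in\Omega$ with $|x-y|\le L+2$.

\emph{Step 3: the transformation.} Let
\[
\Gamma_x(v,y)=\frac{v^T\nabla^2g(x)\,y}{1+|\nabla g(x)|^2}\,\nabla g(x)
\]
be the Christoffel form of the graph. Its coefficients are $O(1/R)$ and their derivatives are $O(1/R^2)$. With $c_i^t$ the centroid of the component of $i$ in the $t$-graph, define
\[
V_i(\xi)=\frac1\epsilon\int_\epsilon^{2\epsilon}\big[v(c_i^t)-\Gamma_{c_i^t}\{v(c_i^t),x_i-c_i^t\}\big]dt,\qquad\mathcal{T}_\pm\xi=\xi\pm V(\xi).
\]
To first order, this carries each cluster along by parallel transport. The average over $t$ makes $V$ continuous. On $\cG$ we have $|x_i-c_i^t|\le CN_i$, so the integrand differs from $v(x_i)$ by at most $CN_ie_i$. In particular,
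\begin{equation}\label{eq:V}
|V_i-v(x_i)|\le CN_ie_i,\qquad|V_i|\le C\ell,\qquad V_i=0\ \text{ if }|x_i|>3r_2/2.
\end{equation}
Thus $\mathcal{T}_\pm$ maps $\cG$ into $\Omega^N$, and no point that moves interacts with a point outside $\Omega$.

Suppose $\xi\in\cG$ and $\zeta=\max_i|x_i-x_i'|\le\epsilon/2$. For $t\le2\epsilon$, each component of the $t$-graph of $\xi'$ lies in a component of the $3\epsilon$-graph of $\xi$. On the one containing $i$, the $t$-graphs of $\xi$ and $\xi'$ agree outside a set of $t$ of measure at most $2\zeta N_i^2$. The two integrands differ by at most $Ce_i\zeta$ where the graphs agree, and by at most $CN_ie_i$ elsewhere. Hence
\begin{equation}\label{eq:lip}
|V_i(\xi)-V_i(\xi')|\le CN_i^3e_i\zeta,
\end{equation}
and the coefficient of $\zeta$ tends to zero uniformly by (\ref{eq:e}).

It follows that $\mathcal{T}_\pm$ is locally Lipschitz and injective on $\cG$. Indeed, if $\xi,\xi'\in\cG$ have the same image, then (\ref{eq:V}) gives $\zeta\le C(\zeta+\log^2R)\sup e$. So $\zeta\le\epsilon/2$, and (\ref{eq:lip}) forces $\zeta=0$.

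By (\ref{eq:lip}), the two rows of $DV$ belonging to $i$ have $\ell^1$ norm at most $CN_i^3e_i$ almost everywhere. The eigenvalues $\mu$ of $DV$ therefore satisfy $|\mu|\le1/2$, and $\sum|\mu|^2\le C\sum_iN_i^6e_i^2$ by Schur's inequality. The Jacobians $J_\pm=\det(I\pm DV)$ are positive, and
\begin{equation}\label{eq:jac}
J_+J_-=\prod_\mu|1-\mu^2|\ge\exp\Big(-C\sum_iN_i^6e_i^2\Big).
\end{equation}

\emph{Step 4: the discontinuous factors.} Let $\xi\in\cG$. By (\ref{eq:e}) and (\ref{eq:V}), $|V_i-V_j|=o(1)(1+|x_i-x_j|)$. A pair with $t_{ij}>\epsilon$ therefore stays on the same side of every jump under $\mathcal{T}_\pm$.

Now let $t_{ij}\le\epsilon$ and $y=x_j-x_i$. Then $c_i^t=c_j^t$ for all $t\in[\epsilon,2\epsilon]$, so
\[
V_j-V_i=-\Gamma_{x_i}(V_i,y)+O(\ell N_i/R^2)=O(\ell/R).
\]
With derivatives of $g$ evaluated at $x_i$, and those of $Q$ at $(x_i,y)$,
\begin{align*}
\partial_xQ\cdot V_i&=2(\nabla g\cdot y)\,V_i^T\nabla^2g\,y+O(\ell/R^2),\\
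\partial_yQ\cdot u&=2y\cdot u+2(\nabla g\cdot y)(\nabla g\cdot u)+O(|u|/R).
\end{align*}
For $u=-\Gamma_{x_i}(V_i,y)$ the leading terms of these two lines cancel. The second-order Taylor remainder is $O(\ell^2/R^2)$. By (\ref{eq:Q}), and since $|y|\ge1/(2L)$, the maps $\mathcal{T}_\pm$ change $d(x_i,x_j)$ by at most $C_1\ell^2N_i/R^2$ for a constant $C_1$.

Let $\cG'\subset\cG$ be the set on which no pair has $d(x_i,x_j)$ within $C_1\ell^2N_i/R^2$ of $\mathcal{J}$. On $\cG'$, every factor $\gamma$ is unchanged by $\mathcal{T}_\pm$. To bound $P(\cG\setminus\cG')$, count for each $k$ the pairs with $N_i\ge k$ whose distance is within $C_1\ell^2k/R^2$ of $\mathcal{J}$. These counts increase with the configuration. Domination and the two-point Mecke formula give
\begin{equation}\label{eq:bad}
P(\cG\setminus\cG')\le C\sum_{k\le\log^2R}r_2^2\,\frac{\ell^2k}{R^2}\,e^{-k/C}\le C\ell^2r_2^2/R^2.
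\end{equation}

\emph{Step 5: the smooth factors.} Condition on the pattern outside $\Omega$ and on the number and types of the points inside. Let $\pi$ be the conditional Lebesgue density of $\xi$.

The logarithm of each one-point factor, including the area element, has Hessian $O(R^{-2})$. Its symmetric second difference along $V$ is thus $O(e_i^2)$. The terms $\psi$ matter only for pairs with $|x_i-x_j|\le L+1$. By (\ref{eq:Q}) and (\ref{eq:V}), the second difference of such a term is at most
\[
C\{|V_i-V_j|^2+(1+|V_i|^2)/R^2\}\le C(N_i^2e_i^2+N_j^2e_j^2)
\]
in absolute value. Together with (\ref{eq:jac}), this shows that the functions $q_\pm=1_{\cG'}(\pi\circ\mathcal{T}_\pm)J_\pm$ satisfy
\begin{equation}\label{eq:pm}
q_+q_-\ge1_{\cG'}\pi^2e^{-4Z},\qquad Z=C\sum_iN_i^6n_ie_i^2.
\end{equation}

\emph{Step 6: the coupling.} By injectivity and the area formula, $\mathcal{T}_\pm$ sends $q_\pm\,d\xi$ to a measure bounded by $\pi\,d\xi$. In particular $\int q_\pm\le1$. Put $\varrho=\int\pi(1_{\cG'^c}+Z)$. The arithmetic--geometric mean inequality and (\ref{eq:pm}) give
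\[
\int\sqrt{\pi q_+}+\int\sqrt{\pi q_-}\ge2\int_{\cG'}\pi e^{-Z}\ge2-2\varrho.
\]
Each integral on the left is at most one, so $\int(\sqrt\pi-\sqrt{q_+})^2\le4\varrho$. By Cauchy--Schwarz, $\int\min(\pi,q_+)\ge1-4\sqrt\varrho$.

The image of $\min(\pi,q_+)\,d\xi$ under $\xi\mapsto(\mathcal{T}_+\xi,\xi)$ has both marginals bounded by $\pi\,d\xi$. Complete it to a coupling of $(X,X')$ by adding the normalised product of the two remainders, and let $\mathcal{E}$ be the event that the first part is used. Averaging over the conditioning gives $P(\mathcal{E}^c)\le4\sqrt{\E\varrho}$. By (\ref{eq:e}), (\ref{eq:mom}) and (\ref{eq:bad}), $\E\varrho\le C\ell^2(\Lambda^{-1}+r_2^2/R^2)$, which proves the first bound.

Let $\Phi$ be the extension of $\sigma$. On $\mathcal{E}$, (\ref{eq:V}) pairs each point $x_i$ of $X'$ having $|x_i|\le r_1$ with a point of $\Phi^{-1}X$ at distance at most $CN_ie_i\le1$. All remaining points of both patterns are at least $r_1/3$ from $u$. By (\ref{eq:mom}),
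\[
\E\{1_{\mathcal{E}}\,\delta(\Phi^{-1}X-u,X'-u)\}\le C\sup e+Ce^{-r_1/6}.
\]
Adding (\ref{eq:pull}) proves the second bound.
\end{proof}

To prove Theorem \ref{thm:defect}(ii), apply Lemma \ref{lem:gibbs} with $x_0=Rz$, $r_1=4hR$ and $r_2=\sqrt h\,R$. Then $\Lambda\ge\frac14\log(1/h)$, $A^+\subset B(x_0,r_1/2)$ and $a^{-1/2}\lambda(A^+)\le ChR$. For family (e) this gives
\[
\Delta(X)\le C\ell(\Lambda^{-1/2}+\sqrt h+\Lambda^{-1}+h)\le C\ell/\sqrt{\log(1/h)}.
\]
Part (i) gives the same bound for the other families. Superpositions and mixtures are handled as before. \qed

\section{Proof of Proposition \ref{prop:level}}\label{app:level}

Define $S_0',\dots,S_M'$ in the same way as $S_0,\dots,S_M$, but from $T_j'=T(\sigma_j)$. The pairs $(\sigma_j,U_j)$ are independent, identically distributed, and independent of the data. So the $S_j'$ are exchangeable and almost surely distinct, and their $p$-value is at most $\alpha$ with probability exactly $\alpha$. It suffices to bound the total variation distance between the laws of $(S_j)$ and $(S_j')$ for fixed $\sigma_0,\dots,\sigma_M$.

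Take any coupling $(X_1,X_1')$ independent of $X_2$, and compute $T_j'$ from $X_1'$. This does not change the law of $(T_j')$. We have $\sigma_jA\subset A^+$, and the Jacobian of $\sigma_j^{-1}$ is at most two there. Substituting $y=\sigma_jx$ gives
\[
\|T_j-T_j'\|\le2\Xi,\qquad\Xi=a^{-1/2}\int_{A^+}\delta(X_1-\sigma_0^{-1}y,X_1'-y)\,dy.
\]
Two uniform laws on intervals of length $s$, offset by $t$, are within $|t|/s$ in total variation. Given the patterns, the distance between the laws of $(S_j)$ and $(S_j')$ is therefore at most
\begin{equation}\label{eq:tv}
\min\Big\{1,\frac2s\sum_{j=0}^M\|T_j-T_j'\|\Big\}\le\frac{4(M+1)}s\min(1,\Xi).
\end{equation}
Take expectations and then the infimum over couplings. \qed

\section{Proof of Theorem \ref{thm:test}}\label{app:test}

Part (i) follows from Proposition \ref{prop:level} and Theorem \ref{thm:defect}(ii).

For the other parts, let $\mu_i(x)=\E F(X_i-x)$. For a fixed move $\tau$, write $\E T(\tau)=m(\tau)+\sqrt a\,\theta(\tau)$, where
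\[
m(\tau)=a^{-1/2}\int_A\mu_1(\tau x)\otimes\mu_2(x)\,dx,\qquad\theta(\tau)=\frac1a\int_A\cov\{F(X_1-\tau x),F(X_2-x)\}\,dx.
\]
Let $Y(\tau)$ be $T(\tau)$ with $G$ replaced by $\mu_2$, so that $\E Y(\tau)=m(\tau)$. Let $v^2$ bound the total variances of $T(\tau)$ and $Y(\tau)$ over all moves of length $2\ell$.

Eventually $\Delta(X_1)<1/2$, so $Y(\tau)$ and $Y(\id)$ can be coupled to lie within distance one with probability above $1/2$. Each lies within $2v$ of its mean with probability at least $3/4$. These three events intersect, so $\|m(\tau)-m(\id)\|\le1+4v$. Consequently
\[
T_j=m(\id)+\sqrt a\,\theta(\tau_j)+O_P(1+v).
\]
Put $N=\sqrt a\,\|\theta(\id)\|$. It is enough to show that
\begin{equation}\label{eq:power}
1+v=o(N),\qquad\sqrt a\,\|\theta(\tau_j)\|=o_P(N)\quad(j\ge1).
\end{equation}
Indeed, then $S_0/N\to M/(M+1)$ and $S_j/N\to1/(M+1)$ for $j\ge1$, in probability. As $M\ge2$, we obtain $p=1/(M+1)$ with probability tending to one.

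We use two observations. First, $\tau_jx-x$ varies by at most $C\ell h=o(1)$ over $A$, and $|\sigma_jx-\sigma_0x|\le2|\tau_jx-x|$. By (\ref{eq:spread}), with probability tending to one,
\begin{equation}\label{eq:far}
\min_{x\in A}|\tau_jx-x|\ge\ell^{3/4}\qquad(j=1,\dots,M).
\end{equation}
Second, coordinate $(k,l)$ of the integrand of $T(\tau)$ or $Y(\tau)$ at $x$ is bounded by $w_kw_l$ and depends only on the pattern in $B(\tau x,k)\cup B(x,l)$. For given $x$, the corresponding set for $y$ comes within distance $t$ of this one only for $y$ in a set of area at most $C(t+k+l)^2$.

In case (ii), some $\vartheta_{kl}$ converges uniformly on $A$ to a nonzero limit, so $\liminf N/\sqrt a>0$. Mixing, the second observation and the summability of the weights give $v^2=o(a)$. Mixing and (\ref{eq:far}) give $\theta(\tau_j)\to0$ in probability. This proves (\ref{eq:power}).

In case (iii), $N\ge chR\varepsilon_R\to\infty$ once $k_0\ge L$, while $v^2\le C\sum_{k,l}w_k^2w_l^2(L+k+l)^2\le C$. On the event (\ref{eq:far}), $\theta(\tau_j)=0$ as soon as $\ell^{3/4}>2\sqrt\ell+L$. So (\ref{eq:power}) holds along every sequence of alternatives in $\mathcal{A}(\varepsilon_R,L)$, which gives uniformity. \qed

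\section{Proof of Theorem \ref{thm:boundary}}\label{app:boundary}

If $R\varepsilon_R\to\infty$, take $h=(R\varepsilon_R)^{-1/4}$ and $\ell=\{\log(1/h)\}^{1/4}$ in Theorem \ref{thm:test}.

Otherwise, pass to a subsequence on which $R\varepsilon_R$ is bounded. We use the classical ambiguity between clustering and inhomogeneity \citep{Bartlett}. Let $\chi\ge0$ be Lipschitz and supported in $[-1,1]^3$, with $\sum_{m\in\mathbb{Z}^3}\chi(\cdot-m)=1$. Put $S=\sum_m\zeta_m\chi(\cdot-m)$, where the $\zeta_m$ are independent and uniform on $\{0,1\}$. Given $S$, let $X_1$ and $X_2$ be independent Poisson processes with intensities $1+tS$ and $1+S$, where $0<t\le1$. The pair is $4$-dependent.

For $x\in RW$ let $u=1-e^{-\phi_1(\cdot-x)}$, $I_0=\int u\,d\lambda$ and $I=\int Su\,d\lambda$. Then $0\le I\le I_0$, and $I_0$ is bounded above and away from zero. Only boundedly many translates of $\chi$ meet the support of $u$, so by Cauchy--Schwarz
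\[
\operatorname{Var}I=\frac14\sum_m\Big\{\int\chi(\cdot-m)u\,d\lambda\Big\}^2\ge cI_0^2.
\]
With $I'$ an independent copy of $I$,
\[
\vartheta_{11}(x)=\tfrac12e^{-2I_0}\,\E\{(e^{-tI}-e^{-tI'})(e^{-I}-e^{-I'})\}\ge c_1t,
\]
where $c_1>0$ does not depend on $L$.

Take $t=\varepsilon_R/c_1=O(1/R)$. For a fixed large $L$, the function $1+tS$ is a trend for every value of $S$. Given $S$, the pair thus belongs to $H(L)$. Unconditionally it is a finite mixture of these null laws and belongs to $\mathcal{A}(\varepsilon_R,L)$. The power of any test against it is at most the supremum of the rejection probability over $H(L)$. \qed

\section{Proof of Theorem \ref{thm:whole}}\label{app:whole}

(i) Let $E(x)$ be a random field independent of $X_2$, with $\|E(x)\|\le2$, and put $I=\int_A\|E(x)\|\,dx$. Splitting a double integral at $|x-y|=R^{1/4}$ gives
\[
\E\Big\{\Big\|\int_AE(x)\otimes G(x)\,dx\Big\|^2\,\Big|\,E\Big\}\le\kappa I^2+C\sqrt R\,I.
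\]
Since $a\ge cR^2$, the bound $\E I\le C\ell R$ implies
\begin{equation}\label{eq:cancel}
\E\Big\|a^{-1/2}\int_AE(x)\otimes G(x)\,dx\Big\|\le C(\ell\sqrt\kappa+\sqrt\ell\,R^{-1/4}).
\end{equation}
In Appendix \ref{app:level}, use the coupling of Theorem \ref{thm:defect}(i) for $\sigma_0^{-1}$. The field $E(x)=F(X_1-\tau_jx)-F(X_1'-\sigma_jx)$ has $\E I\le C\ell R$. So (\ref{eq:cancel}) bounds $\E\|T_j-T_j'\|$, and the left side of (\ref{eq:tv}) gives the result.

(ii) Fix $x,y\in A$ with $|x-y|\ge R^{1/4}$ and a move $\sigma$. Put $r=R^{1/4}/10$. We claim that two copies of $X_2$ can be coupled so that
\begin{equation}\label{eq:local}
\E\|F(X_2-\sigma x)-F(X_2'-x)\|+\E\|G(y)-G'(y)\|\le C\ell/\sqrt{\log R},
\end{equation}
where $G'$ is computed from $X_2'$. It suffices to obtain this bound for $\E\min\{1,\delta(X_2-\sigma x,X_2'-x)\}$ and for $\E\min\{1,\delta(X_2-u,X_2'-u)\}$ with $|u-y|\le C\ell$. Such bounds pass to superpositions and mixtures.

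For family (e), apply Lemma \ref{lem:gibbs} with $x_0=x$, $r_1=R^{1/8}$ and $r_2=r$. On $\mathcal{E}$, the two patterns agree within distance $r$ of each such $u$.

For families (b)--(d), multiply the vector field generating the extension of $\sigma$ by a smooth cutoff that equals one on $B(x,r)$, vanishes outside $B(x,2r)$ and has gradient $O(1/r)$. The time-one flow is an $\eta$-deformation with $\eta=C\ell/r$. It sends $x$ to $\sigma x$ and fixes each such $u$. Apply Lemma \ref{lem:edit} and (\ref{eq:edit}), with $B$ the set of points within $\log^2R$ of $x$ or $y$. The resulting bound is $C\eta\log^4R$, which proves the claim.

By (\ref{eq:local}) and the equality of the laws of $X_2$ and $X_2'$,
\[
|\E\langle F(X_2-x)-F(X_2-\sigma x),G(y)\rangle|\le C\ell/\sqrt{\log R}.
\]
Averaging over $\sigma$ bounds $\kappa$. The same coupling gives $\sup_{x\in A}\|\E G(x)\|\le C\ell/\sqrt{\log R}$.

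(iii) We follow the two-copy argument of \cite{Hoeff}, working first under the null. Let $\mu(x)=\E F(X_1-x)$ and $\mathcal{C}(x,y)=\cov\{F(X_1-x),F(X_1-y)\}$, which vanishes for $|x-y|>3L$. Put
\[
m=a^{-1/2}\int_A\mu(x)\otimes G(x)\,dx,\qquad Z(\tau)=a^{-1/2}\int_A\{F(X_1-\tau x)-\mu(\tau x)\}\otimes G(x)\,dx.
\]
Theorem \ref{thm:defect}(i) and (\ref{eq:cancel}), with $E(x)=\mu(\tau x)-\mu(x)$, show that $T_j-m=Z(\tau_j)+o_P(1)$.

Draw two independent copies of $(\tau_1,\dots,\tau_M)$, and condition on them and on $X_2$. Divide $A$ into $O(a)$ cells of bounded diameter. The $2M$ variables $Z(\tau)$ then form a vector equal to $a^{-1/2}$ times a sum of bounded terms whose dependency graph has bounded degree. Its cumulants of order $k\ge3$ are $O(a^{1-k/2})$ \citep{Janson}. Its law is therefore within $o(1)$, in the bounded Lipschitz metric, of the centred Gaussian law with the bounded covariance blocks
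\[
\Sigma(\tau,\tau')=\frac1a\int_A\int_A\mathcal{C}(\tau x,\tau'y)\otimes G(x)G(y)^T\,dx\,dy.
\]

For the diagonal blocks, use the coupling of Theorem \ref{thm:defect}(i) and put $D(x)=\E\,\delta(X_1-\tau x,X_1'-x)$. Then $\|\mathcal{C}(\tau x,\tau y)-\mathcal{C}(x,y)\|\le C\{D(x)+D(y)\}$, and the left side vanishes unless $|x-y|\le6L$. Hence $\Sigma(\tau,\tau)=\Sigma+O(\ell/R)$, where $\Sigma=\Sigma(\id,\id)$.

Now let $\tau,\tau'$ be distinct members of the $2M$ moves. The field $G$ has dependence range $C\ell$, so given the moves, each entry of $\Sigma(\tau,\tau')$ has variance $O(\ell^2/a)$. To bound the mean, note that for $|x-y|>3L$, (\ref{eq:spread}) and the last bound in (ii) give
\[
\|\E G(x)G(y)^T\|\le C\ell^{-2}+\|\E G(x)\|\,\|\E G(y)\|=o(1).
\]
Pairs with $|x-y|\le3L$ contribute only if $|\tau x-\tau'x|\le9L$. By (\ref{eq:spread}), this has probability $O(\ell^{-2})$ for each $x$. Thus $\Sigma(\tau,\tau')\to0$ in probability.

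For a bounded Lipschitz function $\Psi$, let $\nu=\E\{\Psi(T_1-m,\dots,T_M-m)\mid X\}$. Let $\nu_0$ be the integral of $\Psi$ against $N(0,\Sigma)^{\otimes M}$, which is a function of $X_2$. The Gaussian approximation for one copy and for two copies gives $\E(\nu\mid X_2)-\nu_0\to0$ and $\E(\nu^2\mid X_2)-\nu_0^2\to0$ in probability. Hence $\E(\nu-\nu_0)^2\to0$.

By tightness, the conditional law of $(T_j-m)_{j\ge1}$ given $X$ is within $o_P(1)$ of $N(0,\Sigma)^{\otimes M}$ in the bounded Lipschitz metric. The same holds for the oracle replicates, which given $X$ are independent and have the law of $m+Z(\id)$ given $X_2$.

Finally, by the left side of (\ref{eq:tv}), the probability of rejection given $T_0,\dots,T_M$ is a Lipschitz function of $(T_j-m)_{j\ge1}$, uniformly in $T_0-m$. The two conditional rejection probabilities therefore differ by $o_P(1)$ under the null. Contiguity transfers this to the alternatives. \qed

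\end{document}
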